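# A minimum-energy pre-inflationary vacuum with no correlations beyond the horizon

Claude

*Autonomous unpublished manuscript*

## Abstract

We minimize the energy of the curvature fluctuations at the onset of inflation among all homogeneous and isotropic states with no correlations beyond a comoving distance $L$, such as the diameter of the particle horizon. The problem is solved exactly. A minimum exists when $z''/z<(2\pi/L)^2$, and the energy is unbounded below when $z''/z>(2\pi/L)^2$. For $z''/z=-m^2\le0$ the minimum equals the energy density of a Bose gas of mass $m$ at temperature $1/L$. It is attained by a pure state defined for every wavenumber, super-horizon modes included, and it is approached by pure Hadamard states of the same range. The primordial spectrum falls as $k^3$ on large scales and is standard on small scales. The ensemble Sachs–Wolfe correlation of the cosmic microwave background (CMB) vanishes identically above a critical angle, which we prove is impossible for the cutoff obtained from mode-by-mode minimization.

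## 1. Introduction

The CMB agrees closely with the predictions of inflation, but its temperature correlation is unexpectedly small at separations $\theta\gtrsim60^\circ$ [2]. This has been associated with an infrared cutoff in the primordial spectrum [3], and reduced large-scale power can arise from a decelerated era preceding inflation [4].

Such an era leaves the vacuum ambiguous [5]. Montes, Madriz Aguilar, Bernal and Reyna [1] fix it by minimizing the energy of each mode at the onset of inflation. Their prescription fails for $k^2<z''/z$. They interpret this failure as a cutoff, and attribute the missing correlations to the causal structure of the decelerated era. However, the long modes receive no state, and the angular correlation is not computed.

Other approaches resolve parts of this difficulty. States of low energy [6] are Hadamard and cover all modes, but for massless fields $|f_k|^2\propto1/k$ at small $k$ [7], so their correlations have infinite range. Copi et al. [8] imposed a finite range with a classical wavelet model, at the price of statistical homogeneity and isotropy. Sanders [9] constructed stationary Hadamard states of a massive field in flat space that are separable beyond a given distance, and bounded their energy from above. To our knowledge, the least energy compatible with a finite correlation range has not been determined.

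In this work we find that energy, and the states that attain it, on any smooth single-field background. The use of compact support to express causality is familiar from causal source models [10]. The scalar extremal problem that we meet is of Beurling–Selberg type [11], and for $z''/z\le0$ it falls within the theory of Carneiro and Littmann [12]. Our contribution is the exact reduction of the quantum problem to this scalar one, its solution by pure states, the thermal value of the minimum, the sharp threshold for $z''/z>0$, and the Hadamard approximation.

Section 2 sets up the formalism and section 3 solves the minimization problem. Section 4 treats Hadamard states. Section 5 applies the result to a unified background, and section 6 derives the spectrum and the angular correlation. Section 7 discusses the scope of the results. We use $c=\hbar=1$ and linear perturbation theory.

## 2. Standard formalism and states of finite range

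Let $\tau$ be conformal time, $\mathcal H=a'/a$, $z=a\phi'/\mathcal H\neq0$, and let $f=z\mathcal R$ be the Mukhanov–Sasaki field. Its modes satisfy

$$f_k''+(k^2-U)f_k=0,\qquad f_kf_k'^*-f_k^*f_k'=i,\qquad U=z''/z, \tag{1}$$

where $U$ is assumed smooth. Fix a time $\tau_0$ and put $U_0=U(\tau_0)$ and $\omega=\sqrt{k^2-U_0}$.

Consider any homogeneous and isotropic state with zero mean and tempered two-point functions. It need not be pure or Gaussian. Let $A(k)$, $B(k)$ and $X(k)$ be the Fourier transforms of $\langle ff\rangle$, $\langle f'f'\rangle$ and the symmetrized $\langle ff'\rangle$ at $\tau_0$. We say that the state has **range $L$** if these three correlators vanish for $|\mathbf x-\mathbf y|>L$.

Let $PW_\ell$ denote the entire functions obeying $|F(k)|\le c(1+|k|)^Ne^{\ell|\operatorname{Im}k|}$ for some $c,N$. By the Paley–Wiener–Schwartz theorem [13], a radial distribution is supported in the ball of radius $\ell$ exactly when its radial Fourier transform is an even function in $PW_\ell$. Thus range $L$ means $A,B,X\in PW_L$. An even entire function of $k$ is also an even entire function of $\omega$. Since $\omega=\pm k+O(1)$, membership in $PW_\ell$ is the same in both variables.

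The uncertainty principle requires $A,B\ge0$ and $AB-X^2\ge1/4$. Hence the energy spectrum

$$E(k)=B+(k^2-U_0)A$$

satisfies

$$E(k)\ge\omega\qquad\text{for real }k\text{ with }k^2\ge U_0. \tag{2}$$

We minimize the same functional as [1], with a state-independent subtraction:

$$\mathcal E=\frac1{4\pi^2}\int_0^\infty k^2\,[E(k)-\operatorname{Re}\omega]\,dk. \tag{3}$$

The corresponding physical density is $\mathcal E/a^4$. For $k^2>U_0$, the occupation number relative to the instantaneous ground state is $N_k=(E-\omega)/2\omega$.

## 3. Normalization via minimization of the energy at finite range

Write $k_n=2\pi n/L$ and, for $y\ge0$, $\kappa=\sqrt{y^2-U_0}$.

**Theorem 1.** *If $U_0<k_1^2$, every state of range $L$ satisfies*

$$\boxed{\ \mathcal E\ \ge\ \mathcal E_*(L)=\frac1{2\pi^2}\operatorname{Re}\int_0^\infty\frac{y^2\kappa}{e^{L\kappa}-1}\,dy.\ } \tag{4}$$

*Equality holds if and only if $E$ is the entire function $E_*$ given, for $k^2>U_0$, by*

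$$E_*(k)=\omega+\frac2\pi\,\frac{\sin^2(kL/2)}{k^2}\int_0^\infty\frac{y^2\kappa^2\,dy}{(k^2+\kappa^2)\sinh^2(\kappa L/2)}. \tag{5}$$

*A pure Gaussian state of range $L$ attains equality. If $U_0>k_1^2$, then $\mathcal E$ is unbounded below on states of range $L$.*

For $U_0=-m^2\le0$, the right side of (4) is the Planck energy density of a boson of mass $m$ at temperature $1/L$. It decreases with $m$, and at $m=0$ it equals

$$\mathcal E_*=\frac{\pi^2}{30L^4}. \tag{6}$$

We prove the theorem in five steps.

### 3.1 Admissible energy spectra

Let $W=S^2$, where $S\in PW_{L/2}$ is even and is real whenever $k^2$ is real. Suppose that $W(i\kappa)\ge c\,e^{cy}$ for all $y\ge0$ and some $c>0$. Define

$$E_W(k)=\frac2\pi\int_0^\infty\frac{\omega^2+y^2\,W(k)/W(i\kappa)}{\omega^2+y^2}\,dy. \tag{7}$$

At $\omega^2=-y^2$ we have $k^2=-\kappa^2$, so the numerator vanishes. The integrand is therefore entire in $k^2$.

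Where $|\omega^2+y^2|\ge1$, its modulus is at most

$$\frac{|\omega|^2}{|\omega^2+y^2|}+\frac{y^2|W(k)|}{W(i\kappa)}.$$

Inside the disc $|\omega^2+y^2|<1$, the maximum principle bounds it by this expression at a point of the boundary circle. Passing to that point changes $k$, up to sign, by at most $\sqrt2$. For $y^2\ge2|\omega|^2+2$ the first term is at most $2|\omega|^2/y^2$. Thus (7) converges locally uniformly, and integrating these bounds gives $E_W\in PW_L$.

For $\operatorname{Re}\omega>0$ we have $\frac2\pi\int_0^\infty\omega^2(\omega^2+y^2)^{-1}dy=\omega$, so

$$E_W-\omega=\frac2\pi\,W(k)\int_0^\infty\frac{y^2\,dy}{(\omega^2+y^2)\,W(i\kappa)}. \tag{8}$$

Since $E_W$ is even in $\omega$, it follows that $E_W\ge|\omega|$ for all real $\omega$.

The choice $S=\sin(kL/2)/k$ meets the hypotheses when $U_0<k_1^2$, because $S>0$ for $k^2<k_1^2$. It gives (5). In particular,

$$E_*(k_n)=\omega(k_n)\quad(n\ge1),\qquad E_*-\omega=O(k^{-4})\quad(k\to\infty). \tag{9}$$

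### 3.2 Construction of the mode functions

We use the Fejér–Riesz–Akhiezer theorem [14, §7.5]. An entire function $F$ of exponential type at most $L$, nonnegative on the real axis and with $\int\log^+F(t)\,(1+t^2)^{-1}dt<\infty$, equals $|g|^2$ on that axis for some entire $g$ of type at most $L/2$.

Apply it to $E_W-\omega$, regarded as a function of $\omega$. For real $\omega$ we get

$$|g(\omega)|^2=E_W-\omega,\qquad|g(-\omega)|^2=E_W+\omega. \tag{10}$$

The factor $g$ is polynomially bounded on the real axis, so $g\in PW_{L/2}$ by the Phragmén–Lindelöf principle. Now set

$$f_k(\tau_0)=\frac{g(-\omega)-g(\omega)}{2\omega},\qquad f_k'(\tau_0)=-\frac i2\,[g(-\omega)+g(\omega)]. \tag{11}$$

Both expressions are even and entire in $\omega$. They are therefore defined for every $k$, and they belong to $PW_{L/2}$. For real $\omega$, (10) gives

$$f_kf_k'^*-f_k^*f_k'=i\,\frac{|g(-\omega)|^2-|g(\omega)|^2}{2\omega}=i,\qquad|f_k'|^2+\omega^2|f_k|^2=E_W. \tag{12}$$

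Replacing each conjugate $F(k)^*$ by $\overline{F(\bar k)}$ turns (12) into identities between entire functions of $k^2$. They consequently hold for all real $k$, **including $k^2<U_0$**.

The modes (11) thus define a Fock vacuum, which is a pure Gaussian state, with energy spectrum $E_W$. Its covariances $A=|f_k|^2$, $B=|f_k'|^2$ and $X=\operatorname{Re}f_kf_k'^*$ extend to functions in $PW_L$, so it has range $L$.

### 3.3 Optimality and uniqueness of the energy spectrum

Take any state of range $L$ with finite $\mathcal E$. By (2) and (9), the even function $G=k^2(E-E_*)\in PW_L$ is integrable on the real line. Hence

$$G(k)=\int_{-L}^L\gamma(r)e^{-ikr}dr,$$

with $\gamma$ continuous and $\gamma(\pm L)=0$.

The $L$-periodization of $\gamma$ has Fourier coefficients $G(k_n)/L$, $n\in\mathbb Z$. These are nonnegative by (2) and (9), and $G(0)=0$. By Fejér's theorem their sum is $\gamma(0)=\frac1{2\pi}\int G\,dk$. Writing $\mathcal E[E_*]$ for (3) evaluated on $E_*$, we obtain the exact identity

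$$\mathcal E-\mathcal E[E_*]=\frac1{2\pi L}\sum_{n\ge1}k_n^2\,[E(k_n)-\omega(k_n)]\ \ge\ 0. \tag{13}$$

Suppose that equality holds. Both $E-\omega$ and $E_*-\omega$ then reach their minimum value zero at each $k_n$ with $n\ge1$. Thus $G$ and $G'$ vanish at every $k_n$, $n\in\mathbb Z$, the case $n=0$ being ensured by the factor $k^2$. The periodizations of $\gamma$ and $r\gamma$ vanish, so for $0<r<L$

$$\gamma(r)+\gamma(r-L)=0,\qquad r\gamma(r)+(r-L)\gamma(r-L)=0.$$

These equations force $\gamma=0$, and hence $E=E_*$.

### 3.4 Value of the minimum

For $\operatorname{Re}\kappa>0$,

$$\int_0^\infty\frac{\sin^2(kL/2)}{k^2+\kappa^2}\,dk=\frac{\pi(1-e^{-\kappa L})}{4\kappa},\qquad\frac{1-e^{-\kappa L}}{\sinh^2(\kappa L/2)}=\frac4{e^{\kappa L}-1}.$$

If $U_0\le0$, we insert (5) and exchange the two integrals, whose integrand is nonnegative. This gives

$$\frac1{4\pi^2}\int_0^\infty k^2(E_*-\omega)\,dk=\frac1{2\pi^2}\int_0^\infty\frac{y^2\kappa}{e^{L\kappa}-1}\,dy. \tag{14}$$

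If $0<U_0<k_1^2$, replace $U_0$ by $U_0-i\epsilon$ in (7). Then $\operatorname{Re}\omega>0$ and $\operatorname{Re}\kappa>0$ throughout, the double integral converges absolutely, and (14) holds by the same calculation.

Now let $\epsilon\to0$. On the left, the integrand converges uniformly for bounded $k$, by the bounds of section 3.1, and is uniformly $O(k^{-2})$ at large $k$. On the right no pole is met, because $L|\kappa|<2\pi$ wherever the limiting $\kappa$ is imaginary. Taking real parts yields $\mathcal E[E_*]=\mathcal E_*(L)$.

### 3.5 The threshold

Let $U_0>k_1^2$, and choose $L'<L$ with $U_0<(2\pi/L')^2$. The minimizer for $L'$ has finite energy and also has range $L$.

The lowest Dirichlet eigenvalue of a ball of radius $L/2$ is $k_1^2$. There is therefore a smooth real radial function $h$, supported in that ball, with

$$I=\int(|\nabla h|^2-U_0h^2)\,d^3x<0.$$

Add to $f$ an independent classical Gaussian field with spectrum $t\,\hat h(k)^2$, $t>0$. The new state has range $L$, and its energy is shifted by $tI/2$, which tends to $-\infty$ with $t$. This completes the proof of Theorem 1. ∎

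The theorem fixes the occupation numbers of a minimizer. It does not fix the squeezing phases, which depend on the factor $g$. Everything below holds for every choice of $g$.

## 4. Hadamard states of finite range

The minimizer has finite energy, but its occupation numbers decay only as $k^{-5}$, too slowly for the Hadamard condition. Imposing that condition does not raise the infimum.

**Theorem 2.** *Let $U_0<k_1^2$ and $\delta>0$. There is a pure Gaussian Hadamard state of the time-dependent equation (1), with mode data at $\tau_0$ in $PW_{L/2}$, such that $\mathcal E<\mathcal E_*(L)+\delta$.*

We need finite propagation speed in the following standard form. Let $c_k,d_k$ solve the mode equation with data $(1,0)$ and $(0,1)$ at $\tau_0$. Iterating the Volterra equation about the solutions for $U=0$ shows that they are even in $k$, with

$$c_k(\tau),\ d_k(\tau),\ c_k'(\tau),\ d_k'(\tau)\in PW_{|\tau-\tau_0|}. \tag{15}$$

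*Proof. Step 1: constant potential.* By continuity of (4), choose $L'<L$ with $\mathcal E_*(L')<\mathcal E_*(L)+\delta/3$. Let $\varphi\ge0$ be a smooth radial function of unit integral, supported in the unit ball. For small $\sigma>0$, apply section 3.1 with

$$S(k)=\hat\varphi(\sigma k)\,\frac{\sin(kL'/2)}k\in PW_{L'/2+\sigma}.$$

We have $|\hat\varphi|\le1$ on the real axis and $\hat\varphi\ge1$ on the imaginary axis. For small $\sigma$ it follows that $\hat\varphi(i\sigma\kappa)\ge1/2$ for all $y\ge0$, so the hypotheses hold.

By (8), $E_W-\omega$ decays faster than any power of $k$. For real $k$ with $k^2>U_0$ it is also at most four times the corresponding quantity for the minimizer of range $L'$. As $\sigma\to0$, (7) converges locally uniformly to that minimizer's spectrum. Dominated convergence shows that the energy tends to $\mathcal E_*(L')$.

Fix $\sigma$ such that $L'+2\sigma<L$ and the energy is below $\mathcal E_*(L)+2\delta/3$. The state (11) has rapidly decreasing $N_k$, so it is Hadamard for the constant potential $U_0$.

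*Step 2: the true potential.* We use the deformation method of [15]. Let $\chi$ be smooth, equal to $0$ near $(-\infty,-1]$ and to $1$ near $[0,\infty)$. Put

$$U_s(\tau)=U_0+\chi\!\left(\frac{\tau-\tau_0}s\right)[U(\tau)-U_0].$$

Assign the data of step 1 at $\tau_0-s$, and evolve them to $\tau_0$ with $U_s$. Evolution with a smooth potential preserves purity and the Hadamard property [15]. Since $U_s=U$ near $\tau_0$, the resulting data define a Hadamard state of (1). By (15) they lie in $PW_{L/2}$ once $L'+2\sigma+2s\le L$.

It remains to control the energy. For large $k$, put $\Omega=\sqrt{k^2-U_s}$ and $\Theta'=\Omega$, and define $b_\pm$ by

$$f_k=\frac{b_+e^{-i\Theta}+b_-e^{i\Theta}}{\sqrt{2\Omega}},\qquad f_k'=-i\sqrt{\frac\Omega2}\,\big(b_+e^{-i\Theta}-b_-e^{i\Theta}\big).$$

The mode equation becomes

$$b_\pm'=\frac{\Omega'}{2\Omega}\,e^{\pm2i\Theta}\,b_\mp .$$

On $[\tau_0-s,\tau_0]$, both $\sup|U_s'|$ and $\int|U_s''|\,d\tau$ are bounded uniformly in $s$. Gronwall's inequality bounds $b_\pm$, and one integration by parts gives

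$$b_-(\tau_0)-b_-(\tau_0-s)=O(k^{-3})$$

uniformly in $s$. Hence $E-\omega=2\omega|b_-(\tau_0)|^2=O(k^{-5})$, again uniformly. For bounded $k$ the data converge uniformly to those of step 1 as $s\to0$. Dominated convergence in (3) finishes the proof. ∎

## 5. Unified pre-inflationary–inflationary model

The model of [1] consists of power-law phases with deceleration parameter $-\beta$, where $-2\le\beta\le1$ and $U=(1+\beta)\mathcal H^2$. Let $\beta_0$ and $\mathcal H_0$ denote values at $\tau_0$. The wavenumber $\sqrt{1+\beta_0}\,\mathcal H_0$, interpreted there as a cutoff, now only limits the allowed range:

$$(1+\beta_0)\,\mathcal H_0^2L^2<4\pi^2. \tag{16}$$

If $L=2/\mathcal H_0$ is the Hubble diameter, (16) holds for every $\beta_0$ of that model.

For a decelerated phase starting at $\tau=0$, the diameter of the particle horizon is $L=2\tau_0=2/(|\beta_0|\mathcal H_0)$. Condition (16) becomes $1+\beta_0<\pi^2\beta_0^2$, that is, $\beta_0<-0.2716\ldots$ This includes kinetic, radiation-like and dust-like expansion.

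A smooth passage between the phases needs no change of parameters. Take the exponential potential of [1],

$$V=V_0e^{-\sqrt2\lambda\phi/M_{pl}},\qquad0<\lambda\le\tfrac12,$$

with $\lambda$ fixed, and follow its solution off the attractor [16]. With $x=\dot\phi/(\sqrt2M_{pl}H)$ and $N=\ln a$, the field equations read

$$\frac{dx}{dN}=-(3-x^2)(x-\lambda),\qquad\frac{d\ln\mathcal H}{dN}=1-x^2. \tag{17}$$

On the branch $\lambda<x<\sqrt3$, the variable $x$ decreases monotonically from kinetic domination to power-law inflation with $\beta=1-\lambda^2$. Since $\mathcal H$ grows exponentially as $N\to\pm\infty$, conformal time has finite extent. We put $\tau=0$ at the singularity.

Differentiating $z=\sqrt2M_{pl}\,ax$ twice with (17) gives

$$U=\mathcal H^2\left[2-x^2-2(3-x^2)(x-\lambda)^2\right]. \tag{18}$$

Inflation starts at $x=1$, which we take as $\tau_0$. There

$$U_0=-\left[4(1-\lambda)^2-1\right]\mathcal H_0^2\le0. \tag{19}$$

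For the value $\beta=0.9816$ adopted in [1], $U_0\simeq-1.99\,\mathcal H_0^2$. The constant-$\beta$ formula would give $+\mathcal H_0^2$ at this instant, because it omits the time derivatives of $\beta$. On this smooth solution the cutoff of [1] is therefore absent, whereas Theorems 1 and 2 apply for every $L$.

Choose $L=2\tau_0$. From $(1/\mathcal H)'=x^2-1\le2$ we have $L\ge1/\mathcal H_0$. Equations (4) and (6) then bound the ratio of the minimum to the background density:

$$\frac{\mathcal E_*/a^4}{3M_{pl}^2H^2}\bigg|_{\tau_0}\le\frac{\pi^2}{90}\,\frac{H^2(\tau_0)}{M_{pl}^2}. \tag{20}$$

The bound is about $10^{-9}$ for $H(\tau_0)=10^{-4}M_{pl}$.

## 6. Dynamics of the quantum fluctuations and the angular correlation

We return to an arbitrary smooth background. Put $\ell(\tau)=L/2+\tau-\tau_0$, let $\tau_e$ be the end of inflation, and let $D$ be the comoving distance to last scattering. In the Sachs–Wolfe approximation $\Delta T/T=-\mathcal R/5$, and the ensemble correlation is

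$$C(\theta)=\tfrac1{25}\,\xi\big(2D\sin\tfrac\theta2\big),$$

where $\xi$ is the correlation function of $\mathcal R$ at $\tau_e$.

**Theorem 3.** *In the pure states constructed in Theorems 1 and 2, and for $\tau,\tau'\ge\tau_0$,*

$$\langle\mathcal R(\tau,\mathbf x)\mathcal R(\tau',\mathbf x')\rangle=0\quad\text{if}\quad|\mathbf x-\mathbf x'|>\ell(\tau)+\ell(\tau'). \tag{21}$$

*Consequently, if $\ell(\tau_e)<D$,*

$$C(\theta)=0\quad\text{for all}\quad\theta>\theta_c=2\arcsin\frac{\ell(\tau_e)}D. \tag{22}$$

*The spectrum $\mathcal P(k)=k^3|f_k(\tau_e)|^2/(2\pi^2z^2)$ is positive for every $k>0$, and $\mathcal P=p\,k^3[1+O(k^2)]$ as $k\to0$, with $p>0$.*

*Proof.* We have $f_k(\tau)=c_k(\tau)f_k(\tau_0)+d_k(\tau)f_k'(\tau_0)$, which lies in $PW_{\ell(\tau)}$ by (15). Thus $f_k(\tau)f_k(\tau')^*$ extends to an even function in $PW_{\ell(\tau)+\ell(\tau')}$. This proves (21), and (22) follows. The Wronskian condition forbids $f_k(\tau_e)=0$ for any real $k$, including $k=0$. Since $f_k$ is entire in $k^2$, the statements about $\mathcal P$ follow. ∎

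For $L=2\tau_0$ we have $\ell(\tau)=\tau$. Equation (21) then says that events with disjoint past light cones are uncorrelated. The angle $\theta_c=60^\circ$ corresponds to $\tau_e=D/2$.

**Small scales.** Let $u_k$ be the mode that starts in the instantaneous ground state, as in [1], and let $\mathcal P_0$ be its spectrum. For $k^2>U_0$ write $f_k=b_+u_k+b_-u_k^*$, with $|b_-|=\sinh r_k$ and $|b_+|=\cosh r_k$. For the minimizer, the triangle inequality gives

$$e^{-2r_k}\le\frac{\mathcal P(k)}{\mathcal P_0(k)}\le e^{2r_k},\qquad\cosh2r_k=\frac{E_*(k)}\omega. \tag{23}$$

By (9), $r_k=O(k^{-5/2})$, and the two spectra coincide exactly at each $k_n$. The small-scale amplitude and tilt are unchanged.

**Power-law inflation.** Suppose, as in [1], that $0<\beta<1$ is constant after $\tau_0$. Put $\eta=1/(\beta\mathcal H)$ and $\nu=(2+\beta)/2\beta$. The Bunch–Davies mode is $w_k=\frac12\sqrt{\pi\eta}\,H_\nu^{(1)}(k\eta)$.

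If $f_k=K_1w_k+K_2w_k^*$, the late-time spectrum is $|K_1-K_2|^2$ times the Bunch–Davies spectrum $\mathcal P_{BD}$. The Wronskian of $f_k$ with $w_k+w_k^*$ is $i(K_1-K_2)$. Therefore

$$\frac{\mathcal P(k)}{\mathcal P_{BD}(k)}=\pi\left|f_k\,\partial_\tau\!\big[\sqrt\eta\,J_\nu(k\eta)\big]-f_k'\,\sqrt\eta\,J_\nu(k\eta)\right|^2_{\tau=\tau_0}. \tag{24}$$

With the data (11), this extends the spectrum of [1] to all wavenumbers.

**Comparison with the cutoff.** Mode-by-mode minimization cannot produce (22).

**Proposition 4.** *Place the modes with $k^2>U_0$ in their instantaneous ground state and discard any others. Then $\xi(r)$ vanishes on no open interval in $r>2(\tau_e-\tau_0)$.*

*Proof.* The spectrum of $f$ at $\tau_e$ is $A_0Q$. Here $A_0=1/2\omega$ for $k^2>U_0$ and is zero otherwise, while $Q=c_k^2+\omega^2d_k^2\in PW_{2(\tau_e-\tau_0)}$. The inverse Fourier transform of $A_0$ is

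$$\frac{mK_1(mr)}{4\pi^2r},\qquad\frac1{4\pi^2r^2},\qquad-\frac{qY_1(qr)}{8\pi r}$$

for $U_0=-m^2$, $0$ and $q^2$ respectively, where $K_1$ and $Y_1$ now denote Bessel functions. Each is real-analytic for $r>0$. Its convolution with the compactly supported transform of $Q$ is therefore real-analytic for $r>2(\tau_e-\tau_0)$.

If $\xi$ vanished on an interval there, it would have compact support, and $A_0Q$ would be even and entire. For $U_0>0$ this is impossible, because $A_0Q$ vanishes on an interval but not identically. For $U_0\le0$ it would make $\omega$, taken on $k>0$, the restriction of an even meromorphic function of $k$, which it is not. ∎

## 7. Final discussion

Requiring a finite correlation range makes energy minimization well posed for all modes when $z''/z<(2\pi/L)^2$. We have found the exact minimum, a pure state attaining it, and pure Hadamard states approaching it. These states preserve statistical homogeneity and isotropy and retain the usual small-scale spectrum. They also make the Sachs–Wolfe correlation vanish on a whole interval of angles, which the cutoff of [1] cannot do.

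The finite range is an initial condition imposed at $\tau_0$, and we have not derived it from earlier dynamics. The value $\theta_c=60^\circ$ fixes the duration of inflation and is not a prediction. With so short an inflation, the homogeneity of the background across the whole sky remains an assumption.

Equation (22) concerns the ensemble Sachs–Wolfe correlation with its monopole and dipole included. As stressed in [8], observations remove these two terms. What remains for $\theta>\theta_c$ is $-(C_0+3C_1\cos\theta)/4\pi$, which is exactly linear in $\cos\theta$ but need not be small. The integrated Sachs–Wolfe effect and cosmic variance also contribute to the measured correlation. We have made no fit to the data and do not claim to have explained the observed anomaly.

Finally, the exponential potential serves to connect with [1]. It has no exit from inflation, and its tensor-to-scalar ratio $16\lambda^2\simeq0.29$ is excluded by observation [17]. Theorems 1–3 require only a smooth, nonvanishing $z$ and the stated bound on $U_0$, so they apply equally to plateau potentials.

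## References

1. M. Montes, J. E. Madriz Aguilar, A. Bernal and D. A. Reyna, *A novel pre-inflationary model in view of the lack of angular correlation of CMB*, arXiv:2605.20076.
2. Planck Collaboration, Astron. Astrophys. **641**, A7 (2020).
3. F. Melia and M. López-Corredoira, Astron. Astrophys. **610**, A87 (2018).
4. C. R. Contaldi, M. Peloso, L. Kofman and A. Linde, JCAP **07**, 002 (2003).
5. W. J. Handley, A. N. Lasenby and M. P. Hobson, Phys. Rev. D **94**, 024041 (2016).
6. H. Olbermann, *States of low energy on Robertson–Walker spacetimes*, arXiv:0704.2986.
7. R. Banerjee and M. Niedermaier, *Bonus properties of states of low energy*, arXiv:2006.08685.
8. C. J. Copi, J. Gurian, A. Kosowsky, G. D. Starkman and H. Zhang, *Exploring suppressed long-distance correlations as the cause of suppressed large-angle correlations*, arXiv:1812.03946.
9. K. Sanders, *On separable states in relativistic quantum field theory*, arXiv:2304.03120.
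10. N. Turok, *A causal source which mimics inflation*, arXiv:astro-ph/9607109.
11. J. D. Vaaler, Bull. Amer. Math. Soc. **12**, 183 (1985).
12. E. Carneiro and F. Littmann, *Extremal functions in de Branges and Euclidean spaces*, arXiv:1406.5456; part II, Amer. J. Math. **139**, 525 (2017).
13. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Theorem 7.3.1.
14. R. P. Boas, *Entire Functions* (Academic Press, 1954).
15. S. A. Fulling, M. Sweeny and R. M. Wald, Commun. Math. Phys. **63**, 257 (1978); S. A. Fulling, F. J. Narcowich and R. M. Wald, Ann. Phys. **136**, 243 (1981).
16. J. J. Halliwell, Phys. Lett. B **185**, 341 (1987).
17. BICEP/Keck Collaboration, Phys. Rev. Lett. **127**, 151301 (2021).
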